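\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the recurrence--transience transition\\
on percolation clusters in an ultrametric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join two points at distance $k$ in the hierarchical group of order $N$ with probability
$c_k/N^{(1+\delta)k}$, where $c_k=C_0+C_1\log k+C_2k^\alpha$. Dawson and Gorostiza showed that for
$\delta=1$, $C_2>0$, the simple random walk on the percolation cluster passes from recurrence to
transience at some $\alpha_c\in(0,\infty)$. We give a short self-contained proof of this theorem.
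It also shows that $\alpha_c=1$ and that the walk is recurrent at $\alpha_c$, which answers their
question, and it covers their transience result for $\delta<1$. Transience comes from one recursive
inequality for a quantity that combines the density of a set with its mean effective resistance.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Dyson \cite{Dy}, hierarchical groups have served as spaces on which
renormalization can be carried out one scale at a time. Random walks on these groups are treated in
\cite{DGW}. Long-range percolation on the group $\Omega_N$ of order $N$ was studied by Dawson and
Gorostiza \cite{DG1} and by Koval, Meester and Trapman \cite{KMT}, and more recently by B\"aumler
and Hutchcroft \cite{BH}. In this model points at distance $k$ are joined with probability
$c_k/N^{(1+\delta)k}$. The borderline case is $\delta=1$, where the growth of $c_k$ decides whether
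an infinite cluster can exist.

In \cite{DG2} Dawson and Gorostiza considered the simple random walk on the infinite cluster for
\begin{equation}\label{ck}
c_k=C_0+C_1\log k+C_2k^\alpha,\qquad C_0,C_1,C_2\ge0,\quad\alpha>0 .
\end{equation}
Their main result (Theorem 4.6 there) says that for $\delta=1$, $C_2>0$, there is
$\alpha_c\in(0,\infty)$ such that the walk is recurrent for $\alpha<\alpha_c$ and transient for
$\alpha>\alpha_c$. They obtained recurrence for $\alpha\le1$ and transience for $\alpha>6$, both for
large $C_2$, and asked for the value of $\alpha_c$ and the behaviour at $\alpha_c$. They also proved
transience for $\delta<1$. Their proof, which is the only earlier one we know, uses a second
renormalization scheme from \cite{DG1} on the scales $\lfloor Kn\log n\rfloor$, cutsets, diameters
of random graphs, bounds on path lengths, and a flow built along the paths.

We prove that, whenever there is an infinite cluster, the walk on it is recurrent for $\delta=1$,
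$\alpha\le1$ (Theorem \ref{T.rec}), and transient for $\delta=1$, $C_2>0$, $\alpha>1$ and for
$\delta<1$ (Theorem \ref{T.trans}). Thus the main result of \cite{DG2} holds with $\alpha_c=1$
(Theorem \ref{T.main}). For comparison, on $\mathbb Z$ with connection probabilities
$\beta|x-y|^{-s}$, Berger \cite{Be} proved transience for $1<s<2$ and recurrence for $s=2$. These
cases correspond to $\delta<1$ and to $\delta=1$ with bounded $c_k$. Transience in the first regime
was extended to transitive graphs of polynomial growth in \cite{MK}.

The idea for transience is to give each ball a \emph{cost}, which is small when the ball contains a
dense set with small mean effective resistance. Two such sets in neighbouring balls of diameter
$n-1$ are joined, for $\delta=1$, by about $c_n$ edges. Send equal currents through these edges. The
endpoints are uniformly distributed, so the currents needed to feed the edges are centred and
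uncorrelated, and the total energy is of order $1/c_n$. Consequently the expected cost $z_n$
satisfies $z_n\le z_{n-1}+{\rm const}\cdot z_{n-1}^2/c_n$ (Lemma \ref{L.key}), and it stays bounded
if $\sum 1/c_n<\infty$. No path is ever constructed.

The cost and its recursion are what we believe to be new. The other ingredients have the following
origins. Following cluster densities level by level is the approach of \cite{DG2} (Section 2).
Lemma \ref{L.dense} follows the plan used for $\delta<1$ in \cite{KMT} (Theorem 5), with their
appeal to inhomogeneous random graphs replaced by a union bound of the kind used in \cite{AKS}.
Uniqueness of the infinite cluster is known \cite{GKN,KMT}. Mean effective resistance is a
normalized Kirchhoff index \cite{KR}. Flows between uniform distributions on blocks appear for
deterministic networks in \cite{Ba}, and proving recurrence through the expected conductances is the
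method of \cite{CFG,Ba}. None of these results is assumed below. Apart from textbook probability we
use only Dirichlet's principle.

We close the Introduction with the definitions. For $N\ge2$, $\Omega_N$ is the group of sequences
$x=(x_1,x_2,\dots)$ in $\mathbb Z_N$ with finitely many nonzero terms, with the ultrametric
$d(x,y)=\max\{i:x_i\ne y_i\}$, $d(x,x)=0$. An \emph{$n$-ball} is a translate of the subgroup
$B_n=\{x:d(0,x)\le n\}$. It has $N^n$ points, and for $n\geq 1$ it splits into $N$ \emph{sub-balls},
which are $(n-1)$-balls at mutual distance $n$. Independently for all pairs, two points at distance
$k$ are joined by an edge with probability
\[
p_k=\min\bigl(c_kN^{-(1+\delta)k},1\bigr),
\]
where $c_k$ is given by (\ref{ck}) and is not identically zero. We assume throughout that
\[
0<\delta<1,\qquad\text{or}\qquad\delta=1\ \text{ and }\ C_2>0 .
\]
Since $\sum_kN^kp_k<\infty$, the graph is a.s.\ locally finite. Let $K(x)$ be the connected
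component, or \emph{cluster}, of $x$. \emph{Percolation} means that
$\theta=P(|K(0)|=\infty)>0$, and an infinite cluster is a \emph{percolation cluster}. The
\emph{clusters of a ball} $B$ are formed using only the edges inside $B$, and the \emph{density} of
a set $K\subset B$ is $|K|/|B|$. We write $K_n(x)$ for the cluster of $x$ in $B_n$, and $X_n$ for
the largest density of a cluster of $B_n$.

Put $a_n=N^{2(n-1)}p_n$. If two sets lie in different sub-balls of an $n$-ball and have densities
$\rho,\rho'$ in them, then the number of edges between them is binomial with mean $a_n\rho\rho'$. It
is zero with probability at most $e^{-a_n\rho\rho'}$. For large $n$ we have
$a_n=N^{-2}c_nN^{(1-\delta)n}$. Hence $a_n\to\infty$, and
\begin{equation}\label{sum}
\sum_{n\ge2}1/a_n<\infty\quad\text{if }\delta<1,\text{ or if }\delta=1\text{ and }\alpha>1 .
\end{equation}

Section 2 shows that percolation clusters exist, by the simplest form of our recursion. Section 3
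estimates their densities and resistances, and Section 4 treats the random walk.

\section{Percolation in $\Omega_N$ for $\delta\le1$}

The following statement is essentially known (\cite{DG1} and \cite{DG2}, Theorem 2.1). It is needed
only to show that the results of Section 4 are not vacuous.

\begin{theorem}\label{T.perc}
With the other parameters fixed, percolation occurs if $C_2$ is large enough. If $C_2>0$, it also
occurs if $\alpha$ is large enough.
\end{theorem}

Here and in Section 3 we use an elementary lemma.

\begin{lemma}\label{L.rec}
Let non-negative numbers satisfy $z_n\le z_{n-1}+b_nz_{n-1}^2$ for $n>m$. If $z_m\le L$ and
$4L\sum_{n>m}b_n\le1$, then $z_n\le2L$ for all $n\ge m$.
\end{lemma}

\begin{proof}
By induction, $z_n\le L+4L^2\sum_{m<k\le n}b_k\le2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.perc}]
Take an integer $s\ge1$ with $\sum_{n\ge2}a_n^{-s}<\infty$, and let $z_n=E[X_n^{-2s}]$. For $n\ge2$,
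condition on the edges inside the sub-balls of $B_n$, and let $\rho_1\ge\dots\ge\rho_N$ be the
densities of their largest clusters. In all cases $X_n\ge\rho_1/N$. If the first cluster is joined
to each of the others, then $X_n^{-2s}\le\frac1N\sum_i\rho_i^{-2s}$ by convexity. This fails to
happen with probability at most
$\sum_{i\ge2}e^{-a_n\rho_1\rho_i}\le s!\,a_n^{-s}\sum_{i\ge2}\rho_i^{-2s}$. So the conditional
expectation of $X_n^{-2s}$ is at most
\[
\frac1N\sum_i\rho_i^{-2s}+s!\,N^{2s}a_n^{-s}\sum_{i<j}\rho_i^{-2s}\rho_j^{-2s}.
\]
This expression is symmetric in the sub-balls, which are independent. Therefore
$z_n\le z_{n-1}+b_nz_{n-1}^2$ with $b_n=s!\,N^{2s+2}a_n^{-s}$.

Choose $m\ge2$ with $4\sum_{n>m}b_n\le1$. Now increase $C_2$ (or $\alpha$) until $p_m=1$, which
increases no $b_n$. Then $B_m$ is connected and $z_m=1$, so $z_n\le2$ for $n\ge m$ by Lemma
\ref{L.rec}. Markov's inequality gives $P(X_n\ge1/2)\ge1/2$. By translation invariance
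$P(|K_n(0)|\ge N^n/2)\ge1/4$ for all $n\geq m$, and so $\theta\ge1/4$.
\end{proof}

\section{Properties of the percolation clusters}

\subsection{Densities and uniqueness}\label{S.dens}

In this subsection we assume only that $\theta>0$. Let $\mathcal F_n$ be the $\sigma$-field
generated by the edges inside $B_n$, and for $x\in B_n$ put $w_n(x)=N^np_{n+1}|K_n(x)|$. Since
$p_{k+1}/p_k\to N^{-1-\delta}$, there is a constant $D$ such that
$\sum_{k>n}N^kp_k\le DN^np_{n+1}$ for large $n$. The cluster $K(x)$ is finite if no edge joins
$K_n(x)$ to the complement of $B_n$. As $1-p\ge e^{-2p}$ for $p\le1/2$, it follows that
$P(|K(x)|<\infty\mid\mathcal F_n)\ge e^{-2Dw_n(x)}$ for large $n$. By L\'evy's $0$-$1$ law,
\begin{equation}\label{levy}
w_n(x)\to\infty\quad\text{a.s.\ on }\{|K(x)|=\infty\}.
\end{equation}

\begin{lemma}\label{L.dense}
There are $\eta,q\in(0,1)$ such that $P(X_n\ge\eta)\ge q$ for all $n\ge0$. Moreover,
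$\sup_nE[X_n^{-2}]<\infty$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\theta/6$. Call a cluster $K$ of an $n$-ball \emph{heavy} if
$N^np_{n+1}|K|\ge2/\varepsilon^2$. An $n$-ball has at most $\varepsilon^2a_{n+1}/2$ heavy clusters.
By (\ref{levy}) and translation invariance, for large $n$ their union has expected density at least
$3\theta/4$. Hence it has density at least $\theta/2=3\varepsilon$ with probability at least
$\theta/4$.

Let $H,H'$ be these unions in two fixed sub-balls of $B_{n+1}$. Condition on the edges inside the
sub-balls, and suppose that $|H|,|H'|\ge3\varepsilon N^n$. There are at most
$2^{\varepsilon^2a_{n+1}}$ pairs $U\subset H$, $U'\subset H'$ of unions of heavy clusters with
$|U|,|U'|\ge\varepsilon N^n$. Each pair fails to be joined by an edge with probability at most
$e^{-\varepsilon^2a_{n+1}}$. So for large $n$ all these pairs are joined with probability at least
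$1/2$.

In that case some cluster of $B_{n+1}$ has at least $\varepsilon N^n$ points. Otherwise, collect
clusters of $B_{n+1}$ one at a time until their union $S$ first contains $\varepsilon N^n$ or more
points of $H$ or of $H'$, say of $H$. Then $|S\cap H'|<2\varepsilon N^n$, so $U=S\cap H$,
$U'=H'\setminus S$ is a pair as above that is not joined, a contradiction. Thus
$P(X_{n+1}\ge\varepsilon/N)\ge\theta^2/32$ for large $n$. Since $X_n\ge N^{-n}$, the first assertion
holds for all $n$ if $\eta$ is small enough.

For $0\le k\le n$ the ball $B_n$ consists of $N^k$ independent $(n-k)$-balls. Therefore
$P(X_n<\eta N^{-k})\le(1-q)^{N^k}$. For $k>n$ this probability is zero. Hence
\[
E[X_n^{-2}]\le\eta^{-2}\Bigl(1+\sum_{k\ge0}N^{2k+2}(1-q)^{N^k}\Bigr)<\infty ,
\]
and the bound does not depend on $n$.
\end{proof}

\begin{corollary}\label{C.unique}
Almost surely there is at most one percolation cluster.
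\end{corollary}

\begin{proof}
Let $x,y\in B_n$. Another sub-ball of $B_{n+1}$ has a cluster of density at least $\eta$ with
probability at least $q$. Joining $K_n(x)$ and $K_n(y)$ to that cluster gives
\[
P(y\in K(x)\mid\mathcal F_n)\ge q\bigl(1-e^{-\eta w_n(x)}-e^{-\eta w_n(y)}\bigr).
\]
The left side tends a.s.\ to the indicator of $\{y\in K(x)\}$. By (\ref{levy}), the right side tends
to $q>0$ a.s.\ on the event that $K(x)$ and $K(y)$ are both infinite.
\end{proof}

\subsection{Effective resistances}

A \emph{flow} in a ball $B$ is an antisymmetric function $\varphi(x,y)$ on the edges inside $B$. Its
\emph{divergence} is the function $x\mapsto\sum_y\varphi(x,y)$, and its \emph{energy} is the sum of
$\varphi^2$ over unoriented edges. If a function $g$ sums to zero on each cluster of $B$, let
$\|g\|_B^2$ be the least energy of a flow in $B$ with divergence $g$. The minimizing flow is the one
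orthogonal to the divergence-free flows, so it is linear in $g$ and $\|\cdot\|_B$ is a Hilbert norm.
Enlarging $B$ can only decrease this norm. The \emph{effective resistance} is
$R_B(x,y)=\|\one_x-\one_y\|_B^2$, taken to be $\infty$ if $x,y$ lie in different clusters of $B$.

Let $K$ be a nonempty subset of a cluster of $B$, and let $u_K=\one_K/|K|$. Define $V_B(K)$ as the
variance of $\one_x$ in this norm, for $x$ uniform in $K$:
\begin{equation}\label{V}
V_B(K)=\frac1{|K|}\sum_{x\in K}\|\one_x-u_K\|_B^2=\frac1{2|K|^2}\sum_{x,y\in K}R_B(x,y).
\end{equation}
As for any variance, if $\nu$ is a probability distribution on the same cluster, then
\begin{equation}\label{var}
\frac1{|K|}\sum_{x\in K}\|\one_x-\nu\|_B^2=V_B(K)+\|u_K-\nu\|_B^2 .
\end{equation}
Fix $\lambda\in(0,1]$. The \emph{cost} of $K$ in $B$ is
\[
\rho^{-2}+\lambda\rho\,V_B(K),\qquad\text{where }\rho=|K|/|B| .
\]
Let $\Psi(B)$ be the least cost of such a set $K$, and let $z_n=E[\Psi(B_n)]$. Single points show
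that $\Psi(B_n)\le N^{2n}$. Note that
\begin{equation}\label{cost}
\text{cost of }K\le T\quad\Longrightarrow\quad
\rho\ge T^{-1/2}\ \text{ and }\ \lambda V_B(K)\le T^{3/2}.
\end{equation}

\begin{lemma}\label{L.key}
For every $\lambda\in(0,1]$ and $n\ge2$,
\[
z_n\le z_{n-1}+\frac{8N^5}{a_n}\,z_{n-1}^2 .
\]
\end{lemma}

\begin{proof}
Write $B=B_n$. Condition on the edges inside the sub-balls $B^1,\dots,B^N$, labelled so that the
numbers $\psi_i=\Psi(B^i)$ satisfy $\psi_1\le\dots\le\psi_N$. Until further notice $P$ and $E$ refer
to the edges between the sub-balls. We claim that
\begin{equation}\label{claim}
E[\Psi(B)]\le\frac1N\sum_i\psi_i+\frac{16N^3}{a_n}\,\psi_1\psi_N .
\end{equation}
Let $K_i\subset B^i$ have cost $\psi_i$ and density $\rho_i$ in $B^i$, and put $u_i=u_{K_i}$,
$V_i=V_{B^i}(K_i)$. Using $K_1$ alone we always have
\begin{equation}\label{alone}
\Psi(B)\le N^2\psi_1 .
\end{equation}
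If $\psi_N\ge N^3\psi_1$, then $\Psi(B)\le\psi_N/N$ and (\ref{claim}) holds. So assume that
$\psi_N<N^3\psi_1$.

\emph{Merging the sets.} Suppose that each $K_i$, $i\ge2$, is joined to $K_1$ by an edge. Then
$K=\bigcup_iK_i$ lies in one cluster of $B$ and has density $\rho=\frac1N\sum_i\rho_i$. By
convexity, $\rho^{-2}\le\frac1N\sum_i\rho_i^{-2}$. Applying (\ref{var}) with $\nu=u_1$, first to $K$
and then to each $K_i$, we get
\[
\rho V_B(K)\le\frac1{|B|}\sum_{x\in K}\|\one_x-u_1\|_B^2
\le\frac1N\sum_i\rho_i\bigl(V_i+\|u_1-u_i\|_B^2\bigr).
\]
Therefore
\begin{equation}\label{merge}
\Psi(B)\le\frac1N\sum_i\psi_i+\frac\lambda N\sum_{i\ge2}\rho_i\|u_1-u_i\|_B^2 .
\end{equation}

\emph{Sending a current from $K_1$ to $K_i$.} Fix $i\ge2$. For $x\in K_1$, $y\in K_i$, let
$\xi_{xy}$ be the indicator of an edge between $x$ and $y$. The number $M_i=\sum\xi_{xy}$ of these
edges has mean $\mu_i=a_n\rho_1\rho_i$, and
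\[
M_i(u_1-u_i)=\sum\xi_{xy}(u_1-\one_x)+\sum\xi_{xy}(\one_x-\one_y)+\sum\xi_{xy}(\one_y-u_i),
\]
where all sums are over $K_1\times K_i$. The three sums are divergences of flows in $B^1$, on the
$M_i$ connecting edges, and in $B^i$, respectively. These edge sets are disjoint, so the energies
add. The middle flow has energy $M_i$. In the first sum we may replace $\xi_{xy}$ by $\xi_{xy}-p_n$,
because $\sum_{x\in K_1}(u_1-\one_x)=0$. The coefficients are then centred and independent, whence
\[
E\Bigl\|\sum\xi_{xy}(u_1-\one_x)\Bigr\|_{B^1}^2
=p_n(1-p_n)\,|K_i|\sum_{x\in K_1}\|u_1-\one_x\|_{B^1}^2\le\mu_iV_1 .
\]
In the same way the third sum contributes at most $\mu_iV_i$. The total expected energy is thus at
most $\mu_i(1+V_1+V_i)$. Dividing by $M_i^2$, and using Chebyshev's inequality for the second bound
below, we obtain
\begin{equation}\label{bridge}
E\bigl[\|u_1-u_i\|_B^2;\ M_i\ge\mu_i/2\bigr]\le\frac{4(1+V_1+V_i)}{\mu_i},
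\qquad P(M_i<\mu_i/2)\le\frac4{\mu_i}.
\end{equation}

\emph{Conclusion.} Use (\ref{merge}) if $M_i\ge\mu_i/2$ for all $i\ge2$, and (\ref{alone})
otherwise. By (\ref{bridge}), and then by (\ref{cost}) with $T=\psi_N\geq 1$,
\begin{align*}
E[\Psi(B)]-\frac1N\sum_i\psi_i
&\le\frac1N\sum_{i\ge2}\frac{4\lambda(1+V_1+V_i)}{a_n\rho_1}
 +N^2\psi_1\sum_{i\ge2}\frac4{a_n\rho_1\rho_i}\\
&\le\frac{12\psi_N^2+4N^3\psi_1\psi_N}{a_n}.
\end{align*}
Since $\psi_N<N^3\psi_1$, this proves (\ref{claim}).

Finally, bound $\psi_1\psi_N$ by the symmetric expression $\sum_{i<j}\psi_i\psi_j$ and remove the
conditioning. By independence of the sub-balls this expression has mean
$\binom N2z_{n-1}^2\le N^2z_{n-1}^2/2$, and the lemma follows.
\end{proof}

\begin{corollary}\label{C.bounded}
If $\theta>0$ and $\sum_{n\ge2}1/a_n<\infty$, then $\sup_nz_n<\infty$ for some $\lambda\in(0,1]$.
\end{corollary}

\begin{proof}
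Let $L=1+\sup_nE[X_n^{-2}]$, which is finite by Lemma \ref{L.dense}. Choose $m\ge1$ with
$32N^5L\sum_{n>m}1/a_n\le1$, and take $\lambda=N^{-m}$. Resistances within a cluster of $B_m$ are
less than $N^m$, so a largest cluster has cost at most $X_m^{-2}+1$. Hence $z_m\le L$, and Lemmas
\ref{L.key} and \ref{L.rec} give $z_n\le2L$ for $n\ge m$.
\end{proof}

\section{Random walks on the percolation cluster}

\subsection{A criterion for transience and recurrence}

For a function $f$ on $\Omega_N$, let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over the
unoriented edges of the random graph. By Dirichlet's principle (\cite{LP}, Chapter 2), the cluster
$K(0)$ is infinite and the simple random walk on it is transient if and only if
\begin{equation}\label{crit}
\inf\{\mathcal E(f):\ f\text{ has finite support},\ f(0)=1\}>0 .
\end{equation}
If a flow $\varphi$ has divergence $\one_x-\one_y$, then $f(x)-f(y)$ is the sum of
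$\varphi(v,w)(f(v)-f(w))$ over the edges $\{v,w\}$. So by the Cauchy--Schwarz inequality, for $x,y$
in the same cluster of a ball $B$,
\begin{equation}\label{CS}
(f(x)-f(y))^2\le R_B(x,y)\,\mathcal E(f).
\end{equation}

\subsection{Recurrence for $\delta=1$, $\alpha\le1$}

\begin{theorem}\label{T.rec}
If $\delta=1$ and $\alpha\le1$, then a.s.\ the walk on every percolation cluster is recurrent.
\end{theorem}

\begin{proof}
Here $p_k\le CkN^{-2k}$ with $C=C_0+C_1+C_2$. Let $h_m=\sum_{n=1}^m1/n$ and
\[
f_m(x)=\frac1{h_m}\sum_{d(0,x)<n\le m}\frac1n .
\]
Then $f_m$ has finite support and $f_m(0)=1$. Suppose that $d(0,x)=j$ and $d(0,y)=j+i$ with $i\ge1$.
There are at most $N^{2j+i}$ such pairs, and each is at distance $j+i$. The difference
$|f_m(x)-f_m(y)|$ is at most $i/((j+1)h_m)$, and it vanishes if $j\ge m$. Since $j+i\le(j+1)i$,
\[
E[\mathcal E(f_m)]\le\frac C{h_m^2}\sum_{j=0}^{m-1}\sum_{i\ge1}\frac{(j+i)\,i^2}{(j+1)^2N^i}
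\le\frac C{h_m}\sum_{i\ge1}\frac{i^3}{N^i}\longrightarrow0 .
\]
Thus (\ref{crit}) fails a.s., and by translation invariance the same is true at every point.
\end{proof}

\subsection{Transience for $\delta=1$, $\alpha>1$, and for $\delta<1$}

\begin{theorem}\label{T.trans}
Let $\delta=1$, $C_2>0$, $\alpha>1$, or let $\delta<1$. If percolation occurs, then a.s.\ there is
exactly one percolation cluster, and the walk on it is transient.
\end{theorem}

\begin{proof}
By (\ref{sum}) and Corollary \ref{C.bounded} we can choose $\lambda$ and $T<\infty$ such that
$P(\Psi(B_n)\le T)\ge1/2$ for all $n$. Let $r=4T^{3/2}/\lambda$. If $K\subset B_n$ has cost at most
$T$, then by (\ref{cost}) and (\ref{V}) we have $|K|^2\ge N^{2n}/T$, and the average of $R_{B_n}$
over $K\times K$ is at most $r/2$. So at least half of the pairs in $K\times K$ have resistance at
most $r$, and
\[
E\,\bigl|\{(x,y)\in B_n\times B_n:\ R_{B_n}(x,y)\le r\}\bigr|\ge N^{2n}/(4T).
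\]
Let $S$ be the set of points $y$ such that $y\in B_n$ and $R_{B_n}(0,y)\le r$ for some $n$.
Translation invariance gives $E[N^{-n}|S\cap B_n|]\ge1/(4T)$ for all $n$. By bounded convergence,
$S$ is infinite with positive probability. When it is, every $f$ as in (\ref{crit}) vanishes at some
point of $S$, so $\mathcal E(f)\ge1/r$ by (\ref{CS}). Hence $K(0)$ is transient with positive
probability.

The law of the graph is ergodic under translations, since an event in $\mathcal F_n$ is independent
of its translate by any point outside $B_n$. Therefore a transient cluster exists a.s. By Corollary
\ref{C.unique} it is the only percolation cluster.
\end{proof}

We arrive at the main theorem of \cite{DG2}, together with the value of the critical exponent.

\begin{theorem}\label{T.main}
Let $\delta=1$, $N\ge2$, $C_0,C_1\ge0$ and $C_2>0$, and put $\alpha_c=1$. For every $\alpha>0$ for
which percolation occurs, the simple random walk on the percolation cluster is a.s.\ recurrent if
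$\alpha\le\alpha_c$ and a.s.\ transient if $\alpha>\alpha_c$. Percolation occurs for all large
$\alpha$. For any given $\alpha_0>0$, it occurs for all $\alpha\ge\alpha_0$ if $C_2$ is large
enough.
\end{theorem}

\begin{proof}
Combine Corollary \ref{C.unique} with Theorems \ref{T.rec}, \ref{T.trans} and \ref{T.perc}, noting
that each $p_k$ is nondecreasing in $\alpha$.
\end{proof}

\begin{remark}\rm
The threshold can also be read from a single realization. Couple the graphs for all $\alpha$
monotonically, and let $\alpha_p<\infty$ be the infimum of the $\alpha$ for which percolation
occurs. Apply Theorem \ref{T.main} to rational $\alpha$, and note that (\ref{crit}) is preserved by
adding edges. Then a.s.\ there is a transient cluster for every $\alpha>\max(1,\alpha_p)$, and none
for any $\alpha<\max(1,\alpha_p)$. For large $C_2$ this maximum is $1$.
\end{remark}

\begin{remark}\rm
Subsection \ref{S.dens} serves to reach every percolating choice of parameters and to reprove
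uniqueness. If one grants uniqueness, as \cite{DG2} does, and only wants $0<\alpha_c<\infty$, it can
be skipped. Indeed, choose $m\ge2$ with $64N^5\sum_{n>m}1/a_n\le1$ for $\alpha=2$, and increase
$\alpha$ until $p_m=1$. Then $X_m=1$, and the proof of Corollary \ref{C.bounded} applies with $L=2$.
This gives transience for that $\alpha$. Theorem \ref{T.rec} and monotonicity in $\alpha$ finish the
argument.
\end{remark}

\section{Further questions}

Lemma \ref{L.key} bounds resistances but says nothing directly about return probabilities. How fast
do they decay for $\delta=1$, $\alpha>1$?

The Euclidean counterpart of the model is percolation on $\mathbb Z$ with connection probabilities
of order $(\log|x-y|)^\alpha/|x-y|^2$. Is every infinite cluster there transient exactly when
$\alpha>1$?

\end{document}
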